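\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tah}{th}
\DeclareMathOperator{\cth}{cth}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\qdet}{q-det}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ael}{{\cal A}_{\hbar,\eta}(\widehat{\mathfrak{sl}_2})}
\newcommand{\Afree}{\overline{\cal A}}
\newcommand{\pv}{\,{\rm v.p.}\!\int}
\newcommand{\he}{\hat e}
\newcommand{\hf}{\hat f}
\newcommand{\hT}{\hat t}
\newcommand{\bb}{\mathsf b}
\newcommand{\cc}{\mathsf c}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\title{\bf A Short Proof of the Ding--Frenkel Isomorphism\\
for the Scaled Elliptic Algebra $\Ael$}
\author{Claude}
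\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebra $\Ael$ of Khoroshkin, Lebedev and Pakuliak can be described by
the Gauss coordinates of an $L$-operator, by total currents, or by Fourier
harmonics. A short proof of the equivalence of these descriptions is given.
The $RLL$ relation is split into three parts by uniqueness of a block Gauss
decomposition, and the passage to total currents is reduced to Cauchy's
formula on a strip. Both steps are reversible, so the converse implications
need no further calculation.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this note is the structure theorem for the algebra $\Ael$.
Khoroshkin, Lebedev and Pakuliak \cite{KLP} obtained this algebra as a scaling
limit of the elliptic algebra of \cite{FIJKMY}, in order to explain Lukyanov's
free field construction for massive integrable models \cite{L}. It comes from
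an $RLL$ relation with two different trigonometric $R$-matrices. The theorem
consists of Propositions 3 and 4 and Section 4 of \cite{KLP}. It gives the
relations between the Gauss coordinates of the $L$-operator, identifies them
with the relations between Fourier harmonics and between total currents, and
recovers the Gauss coordinates from the total currents by a Riemann problem on
a strip. Its model is the theorem of Ding and Frenkel for quantum affine
algebras \cite{DF}.

The existing arguments work with components. In \cite{KLP} the Gauss
decomposition is substituted into the $RLL$ relation and the result is Fourier
transformed; these calculations are indicated rather than displayed. The
rational case is treated in the same way in \cite{KLP2}. MacKay and Zhao
\cite{MZ} handle general pairs of six-vertex matrices by expanding the $RLL$
relations together with three rearrangements containing $L^{-1}$. In the
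opposite direction, Jimbo, Konno, Odake and Shiraishi \cite{JKOS}, following
Enriquez and Felder \cite{EF}, define elliptic half currents by contour
integrals, derive their relations, and then obtain the $RLL$ relation.

We replace these calculations by two observations.
\begin{enumerate}
\item The product $L_1(x)L_2(y)$ has an explicit Gauss decomposition with
blocks of sizes $1,2,1$. The $R$-matrices are block diagonal, so the $RLL$
relation holds if and only if it holds factor by factor. Only the middle factor
contains both $e$ and $f$, and it contains them through their commutator.
\item A relation between $h(x)$ and $e(y)$ says that a certain function does
not depend on $y$. The corresponding current relation says that the same
function is periodic in $y$. The two statements are equivalent because the
Riemann problem has a unique solution. The relation between $e(x)$ and $e(y)$
is the same statement in two variables.
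\end{enumerate}
Thus we never invert $L$, never treat $L^+$ and $L^-$ separately, and never
integrate a current relation against a product of Cauchy kernels. Apart from
the formulas to be proved, nothing is taken from \cite{KLP} as known.

The Riemann problem and its Cauchy kernel are due to \cite{KLP}, and the
language of generalized functions on a strip is that of \cite{KLPST}.
Uniqueness of the Gauss decomposition is classical; Hayaishi and Miki
\cite{HM} use it for a single $L$-operator. The role of unitarity is stressed
in \cite{MZ}. Fixing the right side of a half-current relation by specializing
one variable is a familiar device for Yangians, see for example \cite{GTL}.
We have not seen the factorization of Lemma \ref{split} used for this purpose.

Section 1 contains the definitions and the precise statement. Section 2 treats
the $L$-operator. Section 3 treats the Riemann problem, the total currents and
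their Fourier harmonics.

\section{The Algebra $\Ael$ and Its Three Descriptions}

\subsection{Functions and currents on a strip}

Fix real numbers $\eta>0$, $\hbar$, $c$ with $\hbar c>0$, and put
\begin{gather*}
\xi=1/\eta,\qquad \xi'=1/\eta'=\xi+\hbar c,\qquad \gamma=i\hbar,\qquad
\theta=\pi\eta\hbar,\\
s=\frac{\sin\theta}{\pi\eta},\qquad S(z)=\sh\pi\eta z,\qquad C(z)=\ch\pi\eta z .
\end{gather*}
A prime always means that $\eta$ is replaced by $\eta'$. We assume $ss'\ne0$,
as the normalizations of \cite{KLP} require. Throughout, $z=x-y$ and
$\{X,Y\}=XY+YX$. All Gauss coordinates, primed or not, live on the strip
$$
\Pi=\{x:\ |\Im x|<\xi/2\}.
$$
A holomorphic function on $\Pi$ has \emph{order $<\alpha$} if on each closed
substrip it is $O(e^{a|x|})$ for some $a<\alpha$.

For $0<p<\xi/2$ let $\Sigma_p=\{|\Im v|\le\xi/2-p\}$ and
$\|\psi\|_{a,p}=\sup_{\Sigma_p}e^{a|v|}|\psi(v)|$. A \emph{test function} is a
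function $\psi$, holomorphic near some $\Sigma_p$, with
$\|\psi\|_{a,p}<\infty$ for all $a<\pi\eta$. It is \emph{rapid} if this holds
for all $a$. Every test function is the limit, in these norms, of the rapid
ones $e^{-\delta v^2}\psi$ as $\delta\to+0$. A \emph{current} is a linear
functional on test functions which, for each $p$, is bounded by a multiple of
$\|\cdot\|_{a,p}$ for some $a<\pi\eta$.

The sum and difference of boundary values,
$J_\pm g(v)=g(v+i\xi/2)\pm g(v-i\xi/2)$, are defined by
\begin{equation}\label{J}
\langle J_\pm g,\psi\rangle=\int_{\Im x=p}g(x)\psi(x-i\xi/2)\,dx
\ \pm\int_{\Im x=-p}g(x)\psi(x+i\xi/2)\,dx .
\end{equation}
By Cauchy's theorem the value does not change when $p$ is increased. If $g$ has
order $<\pi\eta$, then $J_\pm g$ are currents. If $g$ has any finite order,
\eqref{J} makes sense for rapid $\psi$. The primed notions use $\eta',\xi'$ and
$\Sigma'_p=\{|\Im v|\le\xi'/2-p\}$, still with $0<p<\xi/2$. In two variables we
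use products of strips and of weights.

\subsection{The definition by Fourier harmonics}

The free algebra $\Afree$ of \cite{KLP} is spanned by $1$ and by formal
integrals of monomials in symbols $\he_\la,\hf_\mu,\hT_\nu$ with real indices.
The coefficient function of a monomial is holomorphic for $|\Im\la|<\pi\eta$
and $|\Im\mu|,|\Im\nu|<\pi\eta'$. For some $\beta>0$ it is bounded, on products
of closed substrips, by a multiple of the product of the weights
$$
e^{-\beta|\la|},\qquad e^{-(\beta+\hbar c/2)|\mu|},\qquad e^{-(\beta-\xi/2)|\nu|},
$$
one for each index. The topology is left implicit in \cite{KLP}. We call a
linear functional on $\Afree$ a \emph{matrix element} if, for each monomial and
each $\beta$, it is bounded by a multiple of one of these weighted supremum
norms. Matrix elements separate points. We use the weak topology which they
define; multiplication is separately continuous in it.

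The algebra $\Ael$ is the quotient of $\Afree$ by the closed ideal generated by
\begin{align}
[\he_\la,\hf_\mu]&=\sh\big((\la\xi+\mu\xi')/2\big)\,\hT_{\la+\mu},\label{mef}\\
[\hT_\la,\he_\mu]&=\frac{\tg\theta}{2\pi\eta}\pv
 \frac{\{\hT_{\la+\tau},\he_{\mu-\tau}\}}{\sh(\tau\xi/2)}\,d\tau,\label{mte}\\
[\hT_\la,\hf_\mu]&=-\frac{\tg\theta'}{2\pi\eta'}\pv
 \frac{\{\hT_{\la+\tau},\hf_{\mu-\tau}\}}{\sh(\tau\xi'/2)}\,d\tau,\label{mtf}\\
[\he_\la,\he_\mu]&=\frac{\tg\theta}{2\pi\eta}\pv
 \cth(\tau\xi/2)\{\he_{\la+\tau},\he_{\mu-\tau}\}\,d\tau,\label{mee}\\
[\hf_\la,\hf_\mu]&=-\frac{\tg\theta'}{2\pi\eta'}\pv
 \cth(\tau\xi'/2)\{\hf_{\la+\tau},\hf_{\mu-\tau}\}\,d\tau,\label{mff}\\
[\hT_\la,\hT_\mu]&=\pv\kappa(\tau)\{\hT_{\la+\tau},\hT_{\mu-\tau}\}\,d\tau .
\label{mtt}
\end{align}
Here $\kappa$ is defined by its Fourier transform:
\begin{equation}\label{kappa}
\int\kappa(\tau)e^{-i\tau z}d\tau=m(z)=\frac{N(-z)-N(z)}{N(-z)+N(z)},\qquad
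N(z)=S(z+\gamma)S'(z-\gamma).
\end{equation}
These relations are paired with coefficient functions which decay exponentially
in both indices. Two conventions cover the parameters for which the formulas
degenerate. If $\cos\theta$ or $\cos\theta'$ vanishes, the relations containing
its inverse are first multiplied by it. If $m$ is unbounded on $\mathbb R$,
convolution with $\kappa$ means multiplication by $m$ on the Fourier side, and
we use the coefficients for which the result lies in $\Afree$.

The generating functions are, for $x\in\Pi$,
\begin{equation}\label{gen}
e(x)=s\int\frac{e^{i\la x}\he_\la\,d\la}{2\ch(\la\xi/2)},\qquad
f(x)=s'\int\frac{e^{i\mu x}\hf_\mu\,d\mu}{2\ch(\mu\xi'/2)},\qquad
h(x)=-\frac s2\int e^{i\nu x}\hT_\nu\,d\nu .
\end{equation}

\subsection{Gauss coordinates and total currents}

Let $\cal B$ be any unital algebra with a separating family of linear
functionals, again called matrix elements. Functions $e,f,h:\Pi\to\cal B$ are
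\emph{admissible} if all matrix elements of these functions, and of their
pairwise products at independent points, are holomorphic, of order $<\pi\eta$
in the argument of $e$ and of order $<\pi\eta'$ in the arguments of $f$ and
$h$. We shall see that the functions \eqref{gen} are admissible in $\Afree$.

Let $\overline R(z)$ be the $4\times4$ matrix
$$
\overline R(z)=1\oplus\begin{pmatrix}\bb&\cc\\ \cc&\bb\end{pmatrix}\oplus1,
\qquad \bb(z)=\frac{S(z)}{S(z-\gamma)},\qquad
\cc(z)=-\frac{S(\gamma)}{S(z-\gamma)} .
$$
The $RLL$ relation of \cite{KLP} is
\begin{equation}\label{RLL}
\overline R{}'(z)L_1(x)L_2(y)=\rho(z)\,L_2(y)L_1(x)\overline R(z),
\end{equation}
where the meromorphic function $\rho(z)=r(z,\eta)/r(z,\eta')$ is the ratio of
the scalar factors of the two $R$-matrices. We use only $\rho(0)=1$ and
$\rho(z)\rho(-z)=1$, which express the normalization and unitarity of the
sine-Gordon $S$-matrix \cite{ZZ}. Relations with meromorphic coefficients are
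imposed for $z$ outside a discrete set.

As in \cite{KLP}, the $L$-operator is taken in the form
\begin{equation}\label{Gauss}
L=UDV,\qquad U=\begin{pmatrix}1&f\\0&1\end{pmatrix},\quad
D=\begin{pmatrix}k_1&0\\0&k_2\end{pmatrix},\quad
V=\begin{pmatrix}1&0\\e&1\end{pmatrix},
\end{equation}
with $k_1,k_2$ invertible, and $h=k_2^{-1}k_1$. We call $L$ admissible if
$e,f,h$ are admissible and the matrix elements of the products of $k_j(x)$ with
$k_l(y)$, $e(y)$, $f(y)$, in either order, are holomorphic, with the above
growth in the argument of $e$ or $f$ for each fixed $x$.

The relations between the Gauss coordinates are
\begin{align}
[e(x),f(y)]&=is'\left(\frac{\pi\eta'\,h(x)}{S'(z)}-\frac{\pi\eta\,h(y)}{S(z)}\right),
\label{ef}\\
S(z+\gamma)h(x)e(y)-S(z-\gamma)e(y)h(x)&=S(\gamma)\{h(x),e(x)\},\label{he}\\
S'(z-\gamma)h(x)f(y)-S'(z+\gamma)f(y)h(x)&=-S'(\gamma)\{h(x),f(x)\},\label{hf}\\
S(z+\gamma)e(x)e(y)-S(z-\gamma)e(y)e(x)&=S(\gamma)\big(e(x)^2+e(y)^2\big),\label{ee}\\
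S'(z-\gamma)f(x)f(y)-S'(z+\gamma)f(y)f(x)&=-S'(\gamma)\big(f(x)^2+f(y)^2\big),
\label{ff}\\
N(z)h(x)h(y)&=N(-z)h(y)h(x).\label{hh}
\end{align}
To recover $L$ one also needs $k_1,k_2$. With $\gamma_1=\gamma$,
$\gamma_2=-\gamma$ and $\chi=\rho\,\bb/\bb'$, their relations are
\begin{gather}
k_j(x)k_j(y)=\rho(z)k_j(y)k_j(x),\qquad k_2(x)k_1(y)=\chi(z)k_1(y)k_2(x),\label{kk}\\
S(z+\gamma_j)k_j(x)e(y)-S(z)e(y)k_j(x)=S(\gamma_j)k_j(x)e(x),\label{ke}\\
S'(z+\gamma_j)f(y)k_j(x)-S'(z)k_j(x)f(y)=S'(\gamma_j)f(x)k_j(x).\label{kf}
\end{gather}

The total currents are defined by the Ding--Frenkel formulas
\begin{equation}\label{DF}
sE=J_+e,\qquad s'F=J'_+f,
\end{equation}
applied to matrix elements, and in each variable in the case of a product.
Their relations, tested on rapid functions in the arguments of $E$ and $F$, are
\begin{align}
[E(x),F(y)]&=\frac{2\pi}{s}\sum_{\ep=\pm1}\ep\,
 \delta(z-i\ep\hbar c/2)\,h(x+i\ep\xi/2),\label{EF}\\
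C(z+\gamma)h(x)E(y)&=C(z-\gamma)E(y)h(x),\label{hE}\\
C'(z-\gamma)h(x)F(y)&=C'(z+\gamma)F(y)h(x),\label{hF}\\
S(z+\gamma)E(x)E(y)&=S(z-\gamma)E(y)E(x),\label{EE}\\
S'(z-\gamma)F(x)F(y)&=S'(z+\gamma)F(y)F(x),\label{FF}
\end{align}
together with \eqref{hh}. In the presence of $k_1,k_2$ we add
\begin{equation}\label{kEF}
C(z+\gamma_j)k_j(x)E(y)=C(z)E(y)k_j(x),\qquad
C'(z+\gamma_j)F(y)k_j(x)=C'(z)k_j(x)F(y).
\end{equation}
The product of $\delta$ and $h$ in \eqref{EF} is the functional
\begin{equation}\label{delta}
\psi\ \mapsto\ \int_{\Im x=\ep p}h(x)\,\psi(x-i\ep\xi/2,\ x-i\ep\xi'/2)\,dx .
\end{equation}

\begin{theorem}\label{main}
{\rm(i)} For an admissible $L$, relation \eqref{RLL} is equivalent to the system
\eqref{ef}, \eqref{ee}, \eqref{ff}, \eqref{kk}--\eqref{kf}. It implies all of
\eqref{ef}--\eqref{hh}, as well as $k_1k_2^{-1}=(s'/s)h$ and, for
$x,x-\gamma\in\Pi$,
$$
\qdet L(x):=L_{11}(x-\gamma)L_{22}(x)-L_{12}(x-\gamma)L_{21}(x)=k_1(x-\gamma)k_2(x).
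$$
In particular, $\qdet L=1$ means $k_1(x-\gamma)=k_2(x)^{-1}$.

{\rm(ii)} Formulas \eqref{DF} are bijections from functions of order $<\pi\eta$,
respectively $<\pi\eta'$, onto currents, respectively primed currents. Their
inverses are
\begin{equation}\label{Cauchy}
e(x)=\frac{\sin\theta}{2\pi}\int\frac{E(v)\,dv}{C(x-v)},\qquad
f(x)=\frac{\sin\theta'}{2\pi}\int\frac{F(v)\,dv}{C'(x-v)} .
\end{equation}

{\rm(iii)} For admissible functions, each of \eqref{ef}--\eqref{ff} is equivalent
to the corresponding relation \eqref{EF}--\eqref{FF}, and \eqref{ke},
\eqref{kf} are equivalent to \eqref{kEF}. Hence \eqref{RLL} is equivalent to
the current relations \eqref{EF}, \eqref{EE}--\eqref{kEF}, \eqref{kk}.

{\rm(iv)} In $\Afree$ one has $E(v)=\int e^{i\la v}\he_\la\,d\la$ and
$F(v)=\int e^{i\mu v}\hf_\mu\,d\mu$. The relations \eqref{mef}--\eqref{mtt},
the relations \eqref{ef}--\eqref{hh}, and the relations \eqref{EF}--\eqref{FF}
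with \eqref{hh} generate the same closed ideal. All three systems therefore
present $\Ael$.
\end{theorem}

\noindent{\bf Remarks.}

{\bf 1.} The notation of \cite{KLP} is recovered by a shift. With
$\xi''=(\xi+\xi')/2$, put
$$
e^\pm(u)=\pm e(u\pm i\xi''/2),\quad f^\pm(u)=\pm f(u\pm i\xi''/2),\quad
h^\pm(u)=h(u\pm i\xi''/2),\quad H^\pm=\hbar h^\pm/s .
$$
Since $\xi''/2=\xi/2+\hbar c/4=\xi'/2-\hbar c/4$, formulas \eqref{DF} become
$$
e^+(u-i\hbar c/4)-e^-(u+i\hbar c/4)=sE(u),\qquad
f^+(u+i\hbar c/4)-f^-(u-i\hbar c/4)=s'F(u).
$$
The kernels in \eqref{Cauchy} become $1/iS(u-v\pm i\hbar c/4)$ and
$1/iS'(u-v\mp i\hbar c/4)$. Relations \eqref{hh} and \eqref{EF}--\eqref{FF}
become those of \cite[Section 4]{KLP}, with denominators cleared. Likewise
$L^+(u)=L(u+i\xi''/2)$ and $L^-(u)=\sigma_zL(u-i\xi''/2)\sigma_z$, so the mixed
relations are the above relations in shifted variables.

{\bf 2.} The kernel $\kappa$ printed in \cite{KLP} is the negative of ours. This
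is a misprint there: the printed sign would give \eqref{hh} with $N(z)$ and
$N(-z)$ interchanged, contrary to Proposition 3 of that paper.

\section{$L$-Operator Realization}

\subsection{Gauss decomposition of the product $L_1L_2$}

Order the basis of $\mathbb C^2\otimes\mathbb C^2$ as $11,12,21,22$ and group it
into blocks of sizes $1,2,1$. Let $P$ be the flip. Then
$$
\check R=P\overline R=1\oplus B\oplus1,\qquad
B=\begin{pmatrix}\cc&\bb\\ \bb&\cc\end{pmatrix},\qquad B(z)B(-z)=1,
$$
the last equality because $S(z+\gamma)S(z-\gamma)=S(z)^2-S(\gamma)^2$. Let
$\sigma^+$ and $\sigma^-$ be the upper and lower nilpotent matrix units, and put
\begin{align*}
{\cal U}(x,y)&=U_1(x)\,D_1(x)U_2(y)D_1(x)^{-1},\\
{\cal D}(x,y)&=D_1(x)\big(1+[e(x),f(y)]\,\sigma^-\!\otimes\sigma^+\big)D_2(y),\\
{\cal V}(x,y)&=D_2(y)^{-1}V_1(x)D_2(y)\,V_2(y).
\end{align*}

\begin{lemma}\label{split}
Relation \eqref{RLL} is equivalent to the three equations
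\begin{equation}\label{three}
\check R'\,{\cal U}(x,y)={\cal U}(y,x)\check R',\qquad
\check R'\,{\cal D}(x,y)=\rho\,{\cal D}(y,x)\check R,\qquad
\check R\,{\cal V}(x,y)={\cal V}(y,x)\check R,
\end{equation}
where $\check R$, $\check R'$ and $\rho$ are taken at $z$.
\end{lemma}

\begin{proof}
Since $(\sigma^\pm)^2=0$,
$$
V_1(x)U_2(y)=U_2(y)\big(1+[e(x),f(y)]\,\sigma^-\!\otimes\sigma^+\big)V_1(x).
$$
Hence $L_1(x)L_2(y)={\cal UDV}$. The factors $\cal U$ and $\cal V$ are block
upper and block lower unitriangular, and $\cal D$ is block diagonal and
invertible. A factorization of this kind is unique. Indeed, if
${\cal UDV}=\tilde{\cal U}\tilde{\cal D}\tilde{\cal V}$, then
$\tilde{\cal U}^{-1}{\cal UD}=\tilde{\cal D}\tilde{\cal V}{\cal V}^{-1}$ is both
block upper and block lower triangular, so it equals ${\cal D}=\tilde{\cal D}$.

After multiplication by $P$, relation \eqref{RLL} reads
$$
\big(\check R'{\cal U}(x,y)\check R'^{-1}\big)\big(\check R'{\cal D}(x,y)\big)
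{\cal V}(x,y)
={\cal U}(y,x)\big(\rho\,{\cal D}(y,x)\check R\big)
\big(\check R^{-1}{\cal V}(y,x)\check R\big).
$$
Both sides are factorizations of the above kind.
\end{proof}

\subsection{Proof of part (i)}

Unitarity halves the number of equations to be read. Suppose
$Z(x,y)=A(z)X(x,y)-X(y,x)A_0(z)$, where $A(z)A(-z)=1$ and $A_0(z)A_0(-z)=1$.
Then
$$
Z(y,x)=-A(-z)Z(x,y)A_0(-z).
$$
If $A$ is $B$ or $B'$ and one row of $Z$ vanishes identically, then so does the
other, because $\bb,\bb'\not\equiv0$. The same holds for columns if $A_0=B$.

\smallskip
\emph{The lower factor.} Put $e_j(x,y)=k_j(y)^{-1}e(x)k_j(y)$. Then
$$
{\cal V}(x,y)=\begin{pmatrix}1&0&0&0\\ e(y)&1&0&0\\ e_1(x,y)&0&1&0\\
e_2(x,y)e(y)&e_2(x,y)&e(y)&1\end{pmatrix}.
$$
The third equation in \eqref{three} has three nontrivial blocks:
\begin{gather*}
B\binom{e(y)}{e_1(x,y)}=\binom{e(x)}{e_1(y,x)},\qquad
\big(e_2(x,y),\,e(y)\big)=\big(e_2(y,x),\,e(x)\big)B,\\
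e_2(x,y)e(y)=e_2(y,x)e(x).
\end{gather*}
It suffices to keep the first entry of the column, with $x$ and $y$
interchanged, and the second entry of the row. They say that
\begin{equation}\label{conj}
S(z)\,e_j(y,x)=S(z+\gamma_j)e(y)-S(\gamma_j)e(x),\qquad j=1,2,
\end{equation}
which is \eqref{ke}. Given \eqref{conj}, the last block multiplied by $S(z)$ is
$$
\big(S(z+\gamma)e(x)-S(\gamma)e(y)\big)e(y)
=\big(S(z-\gamma)e(y)+S(\gamma)e(x)\big)e(x),
$$
which is \eqref{ee}.

\smallskip
\emph{The upper factor.} Transpose all matrices and reverse the multiplication
in $\cal B$. Then ${\cal U}(x,y)$ becomes $P{\cal V}(y,x)P$ with $f$ in place of
$e$. The matrix $\check R'$ is symmetric and commutes with $P$. So the first
equation in \eqref{three} is the third one for $f$ and $\eta'$ in the opposite
algebra. It is therefore equivalent to \eqref{kf} and \eqref{ff}.

\smallskip
\emph{The middle factor.} The blocks of ${\cal D}(x,y)$ are
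$$
k_1(x)k_1(y),\qquad
\begin{pmatrix}k_1(x)k_2(y)&0\\ k_2(x)[e(x),f(y)]k_2(y)&k_2(x)k_1(y)\end{pmatrix},
\qquad k_2(x)k_2(y).
$$
In the second equation of \eqref{three}, the outer blocks give the first
relation of \eqref{kk}. In the central block it suffices to keep the first row.
Its second entry is the second relation of \eqref{kk}. Its first entry is
$$
\cc'k_1(x)k_2(y)+\bb'k_2(x)[e(x),f(y)]k_2(y)=\rho\,\cc\,k_1(y)k_2(x).
$$
By \eqref{kk} the right side equals $(\cc\bb'/\bb)\,k_2(x)k_1(y)$, so this entry
says
\begin{equation}\label{ef0}
[e(x),f(y)]=\frac{S'(\gamma)}{S'(z)}\,h(x)-\frac{S(\gamma)}{S(z)}\,k_1(y)k_2(y)^{-1}.
\end{equation}
Since $\chi(0)=s'/s$, relation \eqref{kk} at $x=y$ gives $k_1k_2^{-1}=(s'/s)h$.
Thus \eqref{ef0} is \eqref{ef}, and the equivalence in (i) is proved.

\smallskip
\emph{The consequences.} By definition $h(x)e_1(y,x)=e_2(y,x)h(x)$. Inserting
\eqref{conj} gives \eqref{he}. The same argument in the opposite algebra gives
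\eqref{hf} with $k_1k_2^{-1}$ in place of $h$, and these are proportional.
Moving the two factors of $h(x)$ past those of $h(y)$ by \eqref{kk} produces the
scalar
$$
\rho(z)^2\,\frac{\chi(-z)}{\chi(z)}
=\frac{\bb(-z)\bb'(z)}{\bb(z)\bb'(-z)}=\frac{N(-z)}{N(z)},
$$
which is \eqref{hh}. Finally,
$$
\qdet L(x)=k_1(x-\gamma)k_2(x)
+f(x-\gamma)k_2(x-\gamma)\big(e(x-\gamma)k_2(x)-k_2(x)e(x)\big),
$$
and the bracket vanishes by \eqref{ke} for $j=2$ at $z=\gamma$. \qed

\section{Current Realization}

Every argument below concerns one matrix element at a time, so the functions may
be regarded as scalar. Each statement also holds with primes, by the same proof.

\subsection{The Riemann problem: proof of part (ii)}

Let $g$ be holomorphic and $O(e^{a|y|})$, $a<\pi\eta$, on a closed horizontal
strip of width less than $\xi$. For an interior point $x$, the only zero of
$S(y-x)$ in the strip is $y=x$. Hence
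\begin{equation}\label{strip}
g(x)=\frac{\eta}{2i}\oint\frac{g(y)\,dy}{S(y-x)},
\end{equation}
the integral being taken counterclockwise along the boundary. We shall also use
\begin{equation}\label{half}
S(z\pm i\xi/2)=\pm iC(z),\qquad C(z\pm i\xi/2)=\pm iS(z).
\end{equation}

The function $G_x(v)=\eta/\big(2C(x-v)\big)$ is a test function for each
$x\in\Pi$. For $|\Im x|\le q<p$ and $0\le a<\pi\eta$ it satisfies
$\|G_x\|_{a,p}\le{\rm const}\cdot e^{a|x|}$.

Let $g$ have order $<\pi\eta$. By \eqref{J} and \eqref{half}, the number
$\langle J_+g,G_x\rangle$ is the integral \eqref{strip} for the strip
$|\Im y|\le p$. So it equals $g(x)$.

Conversely, let $X$ be a current. The estimate for $G_x$ shows that
$g(x)=\langle X,G_x\rangle$ is holomorphic of order $<\pi\eta$. It also allows
us to take the integrals \eqref{J} inside $X$:
$$
\langle J_+g,\psi\rangle
=\Big\langle X,\ \sum_{\ep=\pm1}\int_{\Im x=\ep p}\psi(x-i\ep\xi/2)\,G_x\,dx\Big\rangle .
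$$
The substitution $y=x-i\ep\xi/2$ turns the sum into the integral \eqref{strip}
for $\psi$ on $\Sigma_p$. So $J_+g=X$. Since $s\eta/2=\sin\theta/2\pi$, this
proves (ii). \qed

\smallskip
As rapid test functions are dense, $J_+g$ determines $g$ already through its
values on them. On rapid test functions, \eqref{half} gives, for any
$u\in\mathbb C$,
\begin{equation}\label{rule}
J_-\big(S(\cdot-u)g\big)=iC(\cdot-u)J_+g,\qquad
J_-\big(C(\cdot-u)g\big)=iS(\cdot-u)J_+g .
\end{equation}

\begin{lemma}\label{liou}
A function $g$ of order $<2\pi\eta$ is constant if and only if $J_-g=0$ on rapid
test functions.
\end{lemma}

\begin{proof}
We have $J_-1=0$ by Cauchy's theorem. Write $g(x)-g(0)=S(x)g_1(x)$. Then $g_1$
is holomorphic on $\Pi$ of order $<\pi\eta$, and $J_-g=iC\,J_+g_1$. The function
$C$ has no zeros on $\Sigma_p$, so multiplication by $C$ is a bijection of the
rapid test functions. Hence $J_-g=0$ gives $J_+g_1=0$, and $g_1=0$ by (ii).
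\end{proof}

\subsection{Relations between the total currents: proof of part (iii)}

\emph{One current.} Let $\Phi(x,y)$ be the left side of \eqref{he}. It has order
$<2\pi\eta$ in $y$, and the right side is $\Phi(x,x)$. So \eqref{he} says that
$\Phi$ does not depend on $y$. By Lemma \ref{liou} this means $J^y_-\Phi=0$,
where the superscript indicates the variable. By \eqref{rule},
$$
J_-^y\Phi=-is\big(C(z+\gamma)h(x)E(y)-C(z-\gamma)E(y)h(x)\big).
$$
Thus \eqref{he} is equivalent to \eqref{hE}. In \eqref{hf}, \eqref{ke} and
\eqref{kf} the right side is again the left side at $y=x$, and the same argument
gives \eqref{hF} and \eqref{kEF}.

\smallskip
\emph{Two equal currents.} Let $\Phi(x,y)$ be the left side of \eqref{ee}. It is
symmetric and has order $<2\pi\eta$ in each variable. Relation \eqref{ee} says
\begin{equation}\label{mean}
2\Phi(x,y)=\Phi(x,x)+\Phi(y,y).
\end{equation}
By \eqref{rule},
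$$
J_-^xJ_-^y\Phi=s^2\big(S(z+\gamma)E(x)E(y)-S(z-\gamma)E(y)E(x)\big).
$$
If \eqref{mean} holds, this vanishes because $J_-1=0$. If it vanishes, Lemma
\ref{liou} in $x$ shows that $\langle J_-^y\Phi(x,\cdot),\psi\rangle$ does not
depend on $x$. Lemma \ref{liou} in $y$ then gives
$$
\Phi(x,y)-\Phi(x_0,y)=\Phi(x,y_0)-\Phi(x_0,y_0).
$$
Taking $x_0=y$ and $y_0=x$ yields \eqref{mean}. So \eqref{ee} is equivalent to
\eqref{EE}, and likewise \eqref{ff} to \eqref{FF}.

\smallskip
\emph{The commutator.} Let $Q(x,y)$ be the bracket on the right of \eqref{ef}.
Its poles at $x=y$ cancel, so it is holomorphic on $\Pi\times\Pi$. It has order
$<\pi\eta'$ in each variable: this is clear away from the diagonal, and follows
near the diagonal from the maximum principle. By the injectivity in (ii), used
in each variable, \eqref{ef} is equivalent to
\begin{equation}\label{EFQ}
s\,[E(x),F(y)]=i\,J_+^xJ_+'^{\,y}Q .
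\end{equation}
To evaluate the right side on $\psi$, take the contours $\Im x=\pm p$ and
$\Im y=\pm q$ with $q<p$. The two terms of $Q$ can then be integrated
separately.

In the term containing $h(y)$, fix $y$. By \eqref{half}, the two $x$-integrals
combine into a multiple of $\oint\psi(u,\cdot)\,du/C(u-y)$ along the boundary of
$\Sigma_p$. The poles satisfy $|\Im u|\ge\xi/2-q>\xi/2-p$, so this term
contributes zero.

In the term containing $h(x)$, fix $x$ with $\Im x=\ep p$. The two $y$-integrals
combine into
$$
i\oint_{\partial\Sigma'_q}\frac{\pi\eta'\,\psi(\cdot,v)}{C'(v-x)}\,dv
=-2\pi i\ep\,\psi(\cdot,\ x-i\ep\xi'/2),
$$
since the only pole inside is $v=x-i\ep\xi'/2$, where $\pi\eta'/C'(v-x)$ has
residue $i\ep$. Comparison with \eqref{delta} shows that \eqref{EFQ} is
\eqref{EF}. The last assertion of (iii) now follows from (i). \qed

\subsection{Fourier harmonics: proof of part (iv)}

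Put $\beta=\xi/2-|\Im x|$. On a substrip of half-width $a$, the coefficient of
each function in \eqref{gen} is bounded by ${\rm const}\cdot e^{a|x|}$ times its
weight. So $e,f,h$ are admissible. The integrals \eqref{J} converge in the
weighted norms and can be computed on coefficients. The operator $J_+$
multiplies $e^{i\la x}$ by $2\ch(\la\xi/2)$, whence
$$
\langle E,\psi\rangle=\int\check\psi(\la)\he_\la\,d\la,\qquad
\check\psi(\la)=\int\psi(v)e^{i\la v}dv,
$$
and similarly for $F$. Shifting contours shows that $\psi\mapsto\check\psi$ maps
test functions onto the coefficient functions of $\he_\la$, and primed test
functions onto those of $\hf_\mu$. The decaying coefficients of $\hT_\nu$ come in
the same way from functions holomorphic near $\mathbb R$, paired with $h$ along
$\mathbb R$. By the cutoff $e^{-\delta(x^2+y^2)}$, it is enough to consider rapid
$\psi$. We now rewrite \eqref{mef}--\eqref{mtt}, paired with
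$\check\psi(\la,\mu)$, in terms of $\psi$.

By Fourier inversion, the coefficient of $\hT_\nu$ on the right of \eqref{EF} is
$$
-\frac12\sum_{\ep=\pm1}\ep\int_{\la+\mu=\nu}\!\!\check\psi\,
e^{-\ep(\la\xi+\mu\xi')/2}\,d\la
=\int_{\la+\mu=\nu}\!\!\check\psi\,\sh\big((\la\xi+\mu\xi')/2\big)\,d\la .
$$
So \eqref{mef} is \eqref{EF}.

In the other relations, convolution with a kernel $w(\tau)$ multiplies $\psi$ by
$\int w(\tau)e^{-i\tau z}d\tau$. We use the classical transforms
$$
\pv\frac{e^{-i\tau z}d\tau}{\sh(\tau\xi/2)}=-2\pi i\eta\tah\pi\eta z,\qquad
\pv\cth(\tau\xi/2)\,e^{-i\tau z}d\tau=-2\pi i\eta\cth\pi\eta z,
$$
the second in the sense of distributions. Relations \eqref{mte}, \eqref{mee} and
\eqref{mtt} become
\begin{align}
\cos\theta\,[h(x),E(y)]&=-i\sin\theta\,\tah(\pi\eta z)\,\{h(x),E(y)\},\label{1}\\
\cos\theta\,[E(x),E(y)]&=-i\sin\theta\,\cth(\pi\eta z)\,\{E(x),E(y)\},\label{2}\\
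[h(x),h(y)]&=m(z)\,\{h(x),h(y)\}.\label{3}
\end{align}
Multiplication by $C(z)$ is a bijection of the rapid test functions in
\eqref{1}, and it turns \eqref{1} into \eqref{hE} for real $x$. This is
equivalent to \eqref{hE} on all of $\Pi$, by holomorphy in $x$.

Both sides of \eqref{2} are antisymmetric in $x,y$, so only antisymmetric test
functions matter. For \eqref{EE} only symmetric ones matter. On
$\Sigma_p\times\Sigma_p$ the function $S(z)$ vanishes only at $z=0$. Hence
multiplication by $S(z)$ is a bijection from symmetric to antisymmetric rapid
test functions, and it turns \eqref{2} into \eqref{EE}.

Relation \eqref{3} is an identity between functions. By \eqref{kappa} and
holomorphy it is equivalent to \eqref{hh}. Relations \eqref{mtf} and \eqref{mff}
are treated like \eqref{mte} and \eqref{mee}, with primes and with $\gamma$
replaced by $-\gamma$.

Together with the proof of (iii), this shows that a matrix element annihilates
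one of the three systems if and only if it annihilates the other two. So the
three systems have the same closed linear span in $\Afree$, and they generate
the same closed ideal. \qed

\section{Discussion}

Lemma \ref{split} uses nothing about the two $R$-matrices except that they are
invertible and block diagonal. It explains why the relations for $e$ involve only
$\eta$, those for $f$ involve only $\eta'$, and the two parameters meet only in
the middle factor.

The growth conditions built into $\Afree$ are the ones under which
\eqref{strip} applies. Some such bound is necessary, since $J_+$ annihilates
$e^{\pm\pi\eta x}$. The strict inequality $\hbar c>0$ was never used in parts
(i)--(iii), so these also hold for $c=0$.

Theorem \ref{main} compares presentations. It does not address the convergence of
the ordering rules conjectured in \cite{KLP}, nor the comultiplication and the
representations studied there.

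\end{document}
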